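\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent\emph{Proof. }}{\hfill$\square$\medskip}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\dg}{^\circ}

\title{On Florian's Bound for Binary Sphere Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper bounds the density of packings of spheres of radii $1$ and $\sqrt2-1$ in $\mathbb{R}^3$.
The rock salt packing has density $0.7931\ldots$, and the best upper bound so far, due to Fernique and Pchelina, was $0.8125\ldots$
The bound is lowered here to $0.8065\ldots$, the density of the tetrahedron spanned by one large and three small mutually tangent spheres.
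For these two radii, this is the three-dimensional counterpart of Florian's bound for disks.
Denser tetrahedra do occur, and the proof shows that their excess is always compensated around an edge joining two small spheres.
No computer search is needed.
\end{abstract}

\section{Introduction}

A {\bf packing} is a family of solid spheres in $\mathbb{R}^3$, no two of which overlap.
Its {\bf density} is the upper limit of the fraction that it covers of a growing ball centered at the origin.
In this article the spheres are either {\bf large}, of radius $1$, or {\bf small}, of radius
\[
r:=\sqrt2-1.
\]

A classical way to bound a density is to compare the packing with a simplex spanned by mutually tangent spheres.
For equal spheres, Rogers \cite{Rog58} obtained in this way the bound $0.7796\ldots$
It is not sharp, since regular tetrahedra do not tile space, and the exact value $\pi/\sqrt{18}$ was established much later by Hales \cite{Hal05}.
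For disks with radii in a given interval, Florian \cite{Flo60} proved that no packing is denser than the triangle spanned by three mutually tangent disks, one of the largest radius and two of the smallest.

For unequal spheres, the ratio $r$ is the natural test case.
A small sphere exactly fills an octahedral hole of the face-centered cubic packing of large spheres.
Filling all these holes gives the {\bf rock salt} packing, of density
\[
\left(\tfrac53-\sqrt2\right)\pi=0.7931\ldots,
\]
which is conjectured to be optimal (see \cite{HST12,FP25}).
De Laat, Oliveira and Vallentin \cite{LOV14} obtained the upper bound $0.8136$ by extending the method of Cohn and Elkies \cite{CE03}.
Fernique and Pchelina \cite{FP25} then determined, by a large computation in interval arithmetic, the densest tetrahedra of an additively weighted Delaunay decomposition.
This gave $0.812542\ldots$, to our knowledge the best bound until now.

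Let us borrow their vocabulary.
The {\bf type} of a simplex whose vertices are sphere centers is the list of the radii of these spheres.
The simplex is {\bf tight} if these spheres are pairwise tangent.
The analogue of Florian's triangle is thus the tight tetrahedron of type $1rrr$.
Its solid angles are $\Omega_1\approx0.160138$ at the large vertex and $\Omega_r\approx0.744990$ at the small ones, so its density is
\[
\delta^*:=\frac{\Omega_1+3r^3\Omega_r}{r^2\sqrt{6-4r^2}}=0.806503\ldots
\]
It is not the densest tetrahedron.
The tight one of type $11rr$ has density $0.8104\ldots$, and the bound of \cite{FP25} comes from a stretched one of type $111r$.
We prove that it nevertheless bounds the density of packings:

\begin{theorem}
\label{th:main}
Consider a finite packing of spheres of radii $1$ and $r$.
Enlarge the large spheres to radius $\sqrt{1.4}$ and the small ones to radius $\sqrt{0.3}$, keeping their centers.
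Then the total volume of the original spheres is at most $\delta^*$ times the volume of the union of the enlarged ones.
\end{theorem}

Applying this to the spheres which meet a ball of growing radius gives:

\begin{corollary}
Every packing of spheres of radii $1$ and $\sqrt2-1$ has density at most $\delta^*=0.806503\ldots$
\end{corollary}

This removes $31\%$ of the gap between the previous bound and the density of rock salt.
It does not close the gap: the optimality of rock salt remains open.
Unlike Florian's theorem, the result is also limited to two given radii.

Since $\delta^*$ is less than the density of the tight tetrahedron of type $11rr$, the proof cannot handle tetrahedra one at a time.
It has two stages:
\begin{enumerate}
\item
Choose a decomposition in which only almost tight tetrahedra of type $11rr$ are denser than $\delta^*$.
\item
Show that such tetrahedra fit badly around their edge of type $rr$.
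Four tight ones would need an angle of $381.5\dg$, while two of them and two tight tetrahedra of type $1rrr$ fill only $350.4\dg$.
The resulting hole or deformation pays for the excess.
\end{enumerate}

Several ingredients are classical.
We truncate cells and cut them along flags of faces as Rogers did \cite{Rog58}, but in a power diagram \cite{Aur87}.
Our low simplices form the dual complex of a union of balls, in the sense of Edelsbrunner \cite{Ede95}.
Regrouping truncated cells into tetrahedra and remainders is an idea of Marchal \cite{Mar11}, and summing around an edge is modeled on the cell clusters of Hales \cite{Hal12}.
For equal spheres, the misfit around an edge was used to improve Rogers' bound by Muder \cite{Mud88}, and by Bezdek and L\'angi \cite{BL15}, who also measure density relative to enlarged spheres.
We use none of the computer-assisted theorems quoted above.
The numerical part of the proof consists of evaluating elementary functions at a few dozen explicit points.

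The paper proceeds as follows.
Section~\ref{sec:low} defines the decomposition.
Section~\ref{sec:strategy} reduces Theorem~\ref{th:main} to two propositions.
The first one, on single tetrahedra, is proved in Section~\ref{sec:tetra}, with the arithmetic deferred to Appendix~\ref{sec:app}.
The second one, on the neighborhood of an edge, is prepared in Section~\ref{sec:edge} and proved in Section~\ref{sec:rings}.

\section{Low simplices}
\label{sec:low}

\subsection{Definitions and properties}

Fix a finite packing and identify each sphere with its center $c$.
Let $r_c$ be its radius.
Set $\omega_c:=1.1$ if $c$ is large and $\omega_c:=0$ if it is small.
The {\bf power} of a point $x$ with respect to $c$ is
\[
\pi_c(x):=|x-c|^2-\omega_c.
\]
With $P:=0.3$, the enlarged spheres of Theorem~\ref{th:main} are the sets $\{\pi_c\le P\}$.

\begin{definition}
A set $\tau$ of centers is {\bf low} if some point $x$ satisfies $\pi_c(x)<P$ for every $c\in\tau$.
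\end{definition}

The constants have been chosen so that the following holds.

\begin{lemma}
\label{lem:obtuse}
If $a\ne b$ and $\pi_a(x),\pi_b(x)\le P$, then $(a-x)\cdot(b-x)\le-0.043$.
If moreover $b$ is large, then $(a-x)\cdot(b-x)\le-0.15$.
\end{lemma}

\begin{proof}
The product is at most $P+\frac12(\omega_a+\omega_b-(r_a+r_b)^2)$.
This equals $0.3-2r^2$, $-0.15$ or $-0.6$, according to the radii.
\end{proof}

If $\tau$ is affinely independent, its affine hull contains a unique point $o(\tau)$ where the powers of all its vertices agree.
Their common value $q(\tau)$ is the {\bf level} of $\tau$.

\begin{proposition}
\label{prop:low}
A low set $\tau$ is affinely independent and has level less than $P$.
The point $o(\tau)$ lies in the relative interior of its convex hull, and $\pi_b(o(\tau))>P$ for every center $b\notin\tau$.
\end{proposition}

\begin{proof}
Let $o$ minimize $\max_{c\in\tau}\pi_c$.
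This minimum is less than $P$.
By the first order condition and Carath\'eodory's theorem, the maximum at $o$ is attained on an affinely independent set $\tau'\subset\tau$ such that $\sum_{c\in\tau'}\lambda_c(c-o)=0$ with all $\lambda_c>0$.
Suppose that some center $b\notin\tau'$ has $\pi_b(o)\le P$.
Taking the inner product of this sum with $b-o$ contradicts Lemma~\ref{lem:obtuse}.
There is thus no such center, so $\tau'=\tau$ and $o=o(\tau)$.
\end{proof}

For real weights $\lambda_c$ with sum $1$, expanding $\sum\lambda_c\pi_c(o(\tau))$ gives
\begin{equation}
\label{eq:level}
q(\tau)\ge\sum_{\{a,b\}\subset\tau}\lambda_a\lambda_b|a-b|^2-\sum_{c\in\tau}\lambda_c\omega_c,
\end{equation}
with equality when the $\lambda_c$ are the barycentric coordinates of $o(\tau)$.
Hence the level is a convex function of the squared edge lengths.
For tight simplices these coordinates are positive (Table~\ref{tab:levels}), so \eqref{eq:level} also shows that the tight simplex has the smallest level of its type.
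In particular, {\em a low tetrahedron has type $11rr$, $1rrr$ or $rrrr$.}

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c||c|c|c|}
\hline
type & level & $\lambda$ & type & level & $\lambda$\\
\hline
$11$ & $-0.1$ & $1/2$ & $rrr$ & $0.228764$ & \\
$1r$ & $0.10125$ & $0.225$ & $1111$ & $0.4$ & $1/4$\\
$rr$ & $0.171573$ & & $111r$ & $0.30375$ & $0.225$\\
$111$ & $0.233333$ & $1/3$ & $11rr$ & $0.265150$ & $0.168$\\
$11r$ & $0.2025$ & $0.225$ & $1rrr$ & $0.256397$ & $0.125$\\
$1rr$ & $0.213971$ & $0.152$ & $rrrr$ & $0.257359$ & \\
\hline
\end{tabular}
\caption{Levels of the tight simplices, and barycentric coordinate $\lambda$ of $o(\tau)$ at each large vertex (rounded values).}
\label{tab:levels}
\end{table}

\begin{lemma}
\label{lem:height}
Let $T=t\cup\{b\}$ be a low tetrahedron.
Then $q(T)-q(t)\ge0.078^2$, and $q(T)-q(t)\ge0.126^2$ if $b$ is large.
\end{lemma}

\begin{proof}
The point $o(t)$ is the projection of $o(T)$ onto the plane of $t$, so $q(T)-q(t)=|o(t)-o(T)|^2$.
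It is also a convex combination of the vertices of $t$.
By Lemma~\ref{lem:obtuse}, $(o(t)-o(T))\cdot(b-o(T))$ is thus at most $-0.043$ if $b$ is small, and at most $-0.15$ if $b$ is large.
Divide by $|b-o(T)|$, which is at most $\sqrt{0.3}$ or $\sqrt{1.4}$ respectively.
\end{proof}

\subsection{Pieces and wedges}

The {\bf cell} of a center $c$ is the set of points where $\pi_c\le P$ and $\pi_c\le\pi_b$ for all $b$.
It is convex, and $c$ is an interior point.
The cells tile the union of the enlarged spheres.
The boundary of a cell consists of a spherical part and of flat faces $F_e$, one for each low edge $e$ containing $c$.
We call level of a point of $F_e$ its power with respect to the vertices of $e$.

By Proposition~\ref{prop:low}, the face $F_e$ contains $o(e)$ in its relative interior.
It is bounded by circular arcs of level $P$ and by straight {\bf sides}, one for each low triangle $t\supset e$.
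The side of $t$ is perpendicular to the plane of $t$ and crosses it at $o(t)$.
Each of its endpoints is either the point $o(T)$ of a low tetrahedron $T\supset t$, or a point of level $P$.
In the latter case we say that the endpoint is {\bf free}.

Cut $F_e$ into the right triangles $o(e)\,o(t)\,v$, where $v$ is an endpoint of the side of $t$, and the circular sectors over its arcs.
Then form the double cones over these regions, with the two vertices of $e$ as apexes.
We call them respectively {\bf pieces} and {\bf wedges}.
A piece is free if $v$ is free.
Since each $o(\tau)$ is interior to $\tau$:
\begin{itemize}
\item the twelve pieces with $v=o(T)$ tile the low tetrahedron $T$;
\item the three pieces with given $t$ and $v$ tile the pyramid of base $t$ and apex $v$.
\end{itemize}

\subsection{Formulas}

For a piece, a wedge or a tetrahedron $X$, let $\Omega_c$ be the solid angle at a center $c$ which is an apex or a vertex of $X$.
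Put $\cov(X):=\frac13\sum_c r_c^3\Omega_c$, and call $\cov(X)/\vol(X)$ the density of $X$.

Consider a piece, and let $q_1<q_2<q_3$ be the levels of $e$, $t$ and $v$.
Put $h_c:=\sqrt{q_1+\omega_c}$ for $c\in e$, so that $e$ has length $d=\sum h_c$.
The legs of the right triangle are $\sqrt{q_2-q_1}$ and $\sqrt{q_3-q_2}$.
If $\varphi$ is its angle at $o(e)$, then
\begin{equation}
\label{eq:piece}
\begin{gathered}
\cos^2\varphi=\frac{q_2-q_1}{q_3-q_1},\qquad
\vol=\frac d6\sqrt{(q_2-q_1)(q_3-q_2)},\\
\Omega_c=\varphi-\arcsin\frac{h_c\sin\varphi}{\sqrt{q_2+\omega_c}}.
\end{gathered}
\end{equation}

A thin slice of angle $\mathrm d\varphi$ reaching level $q$ has volume $\frac d6(q-q_1)\,\mathrm d\varphi$.
Its solid angle at $c$ is $(1-h_c/\rho_c)\,\mathrm d\varphi$, where $\rho_c:=\sqrt{q+\omega_c}$.
Its density is therefore
\[
g(q_1,q):=\frac2d\sum_{c\in e}\frac{r_c^3}{\rho_c(\rho_c+h_c)}.
\]
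This function decreases in both variables and is convex in $q$.
The density of the piece is
\[
\int_0^1 g\big(q_1,\;q_2+s^2(q_3-q_2)\big)\,\mathrm ds,
\]
and that of a wedge is given by the same formula with $q_2=q_3=P$.
Denote by $G_{11}$, $G_{1r}$ or $G_{rr}$, according to the type of $e$, the value of this integral when $e$ is tight.
We have proved:

\begin{lemma}
\label{lem:G}
The density of a piece or wedge is at most $G(q_2,q_3)$, where $G$ is the function associated with the type of $e$.
This function is convex and decreases in both variables.
\end{lemma}

The values in Table~\ref{tab:free} follow from \eqref{eq:piece}.
By Lemma~\ref{lem:G}, {\em every free piece and every wedge has density less than $\delta^*$.}

\begin{table}[htbp]
\centering
\begin{tabular}{|c|cc|cc|cc|}
\hline
type of $e$ & $11$ & $11$ & $1r$ & $1r$ & $rr$ & $rr$\\
type of $t$ & $111$ & $11r$ & $11r$ & $1rr$ & $1rr$ & $rrr$\\
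\hline
$G(q_2,P)$ & $0.79381$ & $0.80332$ & $0.80461$ & $0.79494$ & $0.77357$ & $0.74824$\\
\hline
\end{tabular}
\caption{Density of a free piece whose triangle is tight (rounded values).}
\label{tab:free}
\end{table}

\section{Proof strategy}
\label{sec:strategy}

Define the {\bf score} of $X$ by
\[
S(X):=\vol(X)-\cov(X)/\delta^*.
\]
Up to a negative factor, this is the compression used in \cite{FP25}.
The solid angles at each center add up to $4\pi$.
The cones over the spherical parts of the cells have density $1.4^{-3/2}$ or $r^3\,0.3^{-3/2}$, and both are less than $\delta^*$.
To prove Theorem~\ref{th:main}, it thus suffices to show that the total score of the low tetrahedra, the free pieces and the wedges is non-negative.
Only the tetrahedra can have a negative score.

The {\bf stretch} of an edge $ab$ is $|a-b|^2-(r_a+r_b)^2\ge0$.
For a tetrahedron, let $X_{11}$, $X_{1r}$ and $X_{rr}$ be the sums of the stretches of its edges of each type.
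Put $\Delta:=0.00124$.

\begin{proposition}
\label{prop:tetra}
The score of a low tetrahedron is at least
\[
\begin{array}{ll}
-\Delta+0.013X_{11}+0.017X_{1r}+0.02X_{rr} & \text{for type }11rr,\\
0.0107X_{1r}+0.011X_{rr} & \text{for type }1rrr,\\
0.00222+0.0038X_{rr} & \text{for type }rrrr.
\end{array}
\]
\end{proposition}

We distribute these amounts among the low edges of type $rr$.
Let $e$ be such an edge and let $u$ be its stretch, so that $q(e)=r^2+u/4$.
A {\bf member} is a center which forms a low triangle with $e$.
The members are cyclically ordered as the sides of $F_e$.
The {\bf ring} of $e$ consists of the following elements:
\begin{itemize}
\item The {\bf sectors}, that is, the low tetrahedra containing $e$.
A sector joins two consecutive members.
According to their radii, it is a $11$-sector, a $1r$-sector or an $rr$-sector.
\item The {\bf ends}, that is, the free pieces of $F_e$.
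An end is large or small according to its member.
\item The wedges of $F_e$.
\end{itemize}
Each element has an angle at $o(e)$, which for a sector is its dihedral angle along $e$.
These angles add up to $360\dg$.

For a member, let $p$ be the sum of the stretches of the two edges joining it to $e$.
In a sector, write $p$ and $p'$ for these sums, with $p'$ referring to the small member in a $1r$-sector.
Write $x$ for the stretch of the edge opposite to $e$.

\begin{definition}
\label{def:share}
The {\bf share} $\sigma$ of a sector is
\[
\begin{array}{ll}
-\Delta+0.013x+0.017(p+p')+0.02u & \text{for a $11$-sector},\\
0.0082x+0.00125p+0.0055p' & \text{for a $1r$-sector},\\
0.00037+0.00095(p+p') & \text{for an $rr$-sector}.
\end{array}
\]
The share of a wedge or of a small end is its score.
The share of a large end is the score of the whole pyramid, made of three free pieces, which contains it.
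\end{definition}

\begin{proposition}
\label{prop:ring}
The shares of the elements of a ring have a non-negative sum.
\end{proposition}

These two propositions imply Theorem~\ref{th:main}.
Indeed, a low tetrahedron belongs to one, three or six rings according to its type, and its shares add up exactly to the bound of Proposition~\ref{prop:tetra}.
A triangle of type $1rr$ has only one edge of type $rr$, so no free piece is counted twice.
The free pieces and wedges which are not counted have positive scores.

\section{Near tight tetrahedra}
\label{sec:tetra}

\subsection{The domains}

\begin{lemma}
\label{lem:domain}
A low tetrahedron satisfies
\[
\begin{array}{ll}
X_{11}+2X_{1r}+4X_{rr}\le1.26 & \text{for type }11rr,\\
3X_{1r}+7X_{rr}\le3.6 & \text{for type }1rrr,\\
X_{rr}\le0.683 & \text{for type }rrrr.
\end{array}
\]
For type $1rrr$, each edge of type $1r$ moreover has stretch at most $0.79$.
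\end{lemma}

\begin{proof}
Apply \eqref{eq:level} with the weights $(\frac16,\frac16,\frac13,\frac13)$, $(\frac18,\frac7{24},\frac7{24},\frac7{24})$ and $(\frac14,\frac14,\frac14,\frac14)$ respectively.
The level, which is less than $0.3$, is at least
\[
0.26514+\tfrac{X_{11}+2X_{1r}+4X_{rr}}{36},\qquad
0.25639+\tfrac{7(3X_{1r}+7X_{rr})}{576},\qquad
\tfrac32r^2+\tfrac{X_{rr}}{16}.
\]
For the last claim, the weights $(0.2,0.42,0.19,0.19)$ give the lower bound $0.2343+0.084s$, where $s$ is the stretch of the edge between the first two vertices.
\end{proof}

\subsection{A lower bound on the score}

Let $V$ be the volume of a tetrahedron.
Suppose that the edges at some vertex have lengths $a,b,c$, and that the respective opposite edges have lengths $a',b',c'$.
The solid angle $\Omega$ at this vertex is given by Lagrange's formula, also used in \cite{FP25}:
\begin{equation}
\label{eq:lagrange}
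\tan\frac\Omega2=\frac{6V}N,\qquad
N:=abc+\frac12\sum_{\rm cyclic}a\,(b^2+c^2-a'^2).
\end{equation}
Number the vertices with an index $i$, and let a subscript $0$ refer to the tight tetrahedron of the same type.
Put
\[
t_i:=\frac{6V_0}{N_{i,0}},\qquad
\gamma_i:=\frac{4r_i^3}{\delta^*(1+t_i^2)},\qquad
W:=1-\sum_i\frac{\gamma_i}{N_i}.
\]
If all $N_i$ are positive, bounding the arctangent by its tangent line at $t_i$ gives
\begin{equation}
\label{eq:VW}
S-S_0\ge VW-V_0W_0.
\end{equation}
The constants are listed in Table~\ref{tab:tight}.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
type & $V_0$ & $N_0$ (large, small) & $\gamma$ (large, small) & $W_0$ & $S_0$\\
\hline
$11rr$ & $0.251339$ & $12.97056,\ 2.62742$ & $4.8935,\ 0.26513$ & $0.04362$ & $-0.001235$\\
$1rrr$ & $0.131834$ & $9.85786,\ 2.02439$ & $4.9280,\ 0.30579$ & $0.04694$ & $0$\\
\hline
\end{tabular}
\caption{The tight tetrahedra (rounded values; the last zero is exact).}
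\label{tab:tight}
\end{table}

The next lemma is proved in Appendix~\ref{sec:app}.
By concavity, it only has to be checked at the corners of the domains of Lemma~\ref{lem:domain}.

\begin{lemma}
\label{lem:VW}
A low tetrahedron of type $rrrr$ satisfies $V\ge V_0$.
For the two other types, all $N_i$ are positive, $V\ge V_0(1+v)$ and $W\ge W_0+w$, where
\[
\begin{array}{lll}
11rr: & v=-0.08X_{11}, & w=0.064X_{11}+0.069X_{1r}+0.08X_{rr};\\
1rrr: & v=-0.015X_{1r}+0.22X_{rr}, & w=0.084X_{1r}+0.074X_{rr}.
\end{array}
\]
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:tetra}}

For the first two types, \eqref{eq:VW} and Lemma~\ref{lem:VW} give
\[
S-S_0\ge V_0\big(w+v(W_0+w)\big).
\]
For type $11rr$, Lemma~\ref{lem:domain} yields $W_0+w\le0.125$, whence
\[
S\ge-\Delta+0.2513\,(0.054X_{11}+0.069X_{1r}+0.08X_{rr}).
\]
For type $1rrr$, it yields $0.0469\le W_0+w\le0.148$, whence
\[
S\ge0.1318\,(0.0817X_{1r}+0.0843X_{rr}).
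\]
Both bounds are stronger than claimed.

For type $rrrr$, let $q\in[\frac32r^2,P]$ be the level.
The twelve pieces have density at most $G_{rr}(\frac43r^2,q)$.
At $q=\frac32r^2$ this is the density $0.77963\ldots$ of the regular tetrahedron, and at $q=P$ it is $0.74824\ldots$
By convexity it is at most $0.77964-0.736(q-\frac32r^2)$.
Since $q-\frac32r^2\ge X_{rr}/16$ and $V\ge V_0>0.067$,
\[
S\ge0.067\left(1-\frac{0.77964-0.046X_{rr}}{\delta^*}\right)\ge0.00222+0.0038X_{rr}.
\]
This completes the proof.\hfill$\square$

\section{Around an edge}
\label{sec:edge}

We now fix a low edge $e$ of type $rr$.
Only a $11$-sector can have a negative share, and this requires $0.02u<\Delta$.
For Proposition~\ref{prop:ring}, we can therefore assume that the ring has a $11$-sector and that
\[
u\le0.062.
\]
From now on, angles are in degrees.

\subsection{Coordinates}

Let $R$ be the distance from a member to the line of $e$.
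Let $\xi$ be its coordinate along this line, measured from the midpoint of $e$.
If $s_1$ and $s_2$ are the stretches of its edges to $e$, then $|\xi|=|s_1-s_2|/(2d)$ with $d\ge2r$, and
\[
R^2=Y+\frac p2-\frac u4-\xi^2,
\]
where $Y:=2-r^2$ for a large member and $Y:=3r^2$ for a small one.
The enlarged spheres of a low edge meet, so $s_i\le1$ for a large member and $s_i\le0.514$ for a small one.
As $\xi^2\le p\max(s_1,s_2)/(16r^2)$, we get
\begin{equation}
\label{eq:R}
Y-\frac u4\le R^2\le Y+\frac p2,
\qquad
R^2\ge Y-\frac u4+0.31p\ \text{ for a small member}.
\end{equation}
Computing the distance between the two members of a sector of angle $\theta$ gives
\begin{equation}
\label{eq:cos}
2RR'\cos\theta=\pm2r^2+\frac{p+p'-u}2-x-2\xi\xi',
\qquad|2\xi\xi'|\le\frac{pp'}{8r^2},
\end{equation}
where the sign is negative only for a $11$-sector.
The angle $\theta_0$ of a tight sector is thus $95.384\ldots$, $79.813\ldots$ or $70.528\ldots$

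\subsection{Sectors}

\begin{lemma}
\label{lem:sector}
The angle $\theta$ of a sector satisfies
\[
\begin{array}{rcll}
95.38-11(p+p')&\le\theta\le&95.39+18x+10u & \text{for a $11$-sector},\\
79.81-19.5p-23.6p'&\le\theta\le&79.82+31.2x+16u & \text{for a $1r$-sector},\\
70.52-31(p+p')&\le\theta\le&99 & \text{for an $rr$-sector}.
\end{array}
\]
\end{lemma}

\begin{proof}
We use \eqref{eq:R}, \eqref{eq:cos} and Lemma~\ref{lem:domain} throughout, and put $\bar p:=p+p'$.

{\em $11$-sector.}
Here $\bar p\le0.63$ and $x\le1.26$, so $|2\xi\xi'|\le0.115\bar p$.
Also $2RR'$ lies between $2Y-u/2\ge3.625$ and $2Y+\bar p/2$, and $\cos\theta_0=-r^2/Y$.
This gives
\[
-0.276(x+0.55u)\le\cos\theta-\cos\theta_0\le\frac{(0.615+0.047)\bar p}{3.625}\le0.183\bar p.
\]
Thus $-0.452\le\cos\theta\le0.022$.
Between $\theta_0$ and $\theta$, the sine is at least $0.89$ if $\theta>\theta_0$ and at least $0.99$ otherwise.
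The mean value theorem gives both bounds.

{\em $1r$-sector.}
Here $x\le0.79$ and $3p+7p'\le3.6$.
Hence $pp'\le\frac{3.6}{84}(3p+7p')$ and $|2\xi\xi'|\le0.094p+0.219p'$.
Also
\[
1.902\le2RR'\le2\sqrt{YY'}+0.266p+0.943p',
\]
and $2\sqrt{YY'}\cos\theta_0=2r^2$ with $\cos\theta_0=0.1768\ldots$
Therefore
\[
2RR'(\cos\theta_0-\cos\theta)\le x+\tfrac u2-0.35p-0.11p'\le x+\tfrac u2.
\]
It follows that $\cos\theta\ge-0.255$.
If $\theta>\theta_0$, the sine is at least $0.966$ between these angles, and the upper bound follows.

For the lower bound, note that $2RR'\ge2\sqrt{YY'}(1-0.49u)$, which implies $2r^2-u/2\le2RR'\cos\theta_0$.
Hence
\[
\cos\theta-\cos\theta_0\le\frac{0.594p+0.719p'}{1.902}\le0.375.
\]
The function $\arccos$ is concave on $[0,1]$, and its chord over $[\cos\theta_0,\cos\theta_0+0.375]$ has slope greater than $-62.2$.
This gives the lower bound.

{\em $rr$-sector.}
Here $\bar p\le0.683$.
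With $Z:=3r^2-u/4\ge0.499$, we have $2RR'\ge2\sqrt{Z(Z+0.31\bar p)}\ge2Z+0.28\bar p$.
Hence
\[
2RR'\left(\tfrac13+0.46\bar p\right)
\ge2r^2-\tfrac u6+0.552\bar p+0.128\bar p^2
\ge2r^2+0.5\bar p+0.183\bar p^2-\tfrac u2.
\]
The last expression is at least $2RR'\cos\theta$.
So $\cos\theta\le\frac13+0.46\bar p$, and the concavity of $\arccos$ again gives the lower bound.

Finally, a triangle of type $rrr$ containing $e$ has level at least $\frac43r^2+\frac u9$ by \eqref{eq:level}.
By \eqref{eq:piece}, each of the two pieces of $F_e$ in the sector satisfies
\[
\cos^2\varphi\ge\frac{r^2/3-5u/36}{P-r^2-u/4}\ge0.43.
\]
Thus $\varphi<49.1$ and $\theta<99$.
\end{proof}

\subsection{Ends}

Put $q^*:=P-0.078^2$.
By Lemma~\ref{lem:height}, the triangle of any member which belongs to a sector has level at most $q^*$.

\begin{lemma}
\label{lem:end}
Consider an end whose triangle has level $q_2\le q^*$.
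Its share is at least $0.00063-0.0016u$ if it is small, and at least $0.00099-0.001u$ if it is large.
\end{lemma}

\begin{proof}
The level $q_2$ ranges from that of the tight triangle to $q^*$.
A product of positive concave functions has a concave logarithm, so its minimum over this interval is reached at an endpoint.
At $q^*$, we use
\[
G_{rr}(q^*,P)\le g(r^2,q^*)<0.662,\qquad G_{1r}(q^*,P)\le g(0.10125,q^*)<0.742.
\]

For a small end, $q_2-r^2\ge0.0571$, so $\sqrt{q_2-q_1}\ge(1-2.4u)\sqrt{q_2-r^2}$.
By \eqref{eq:piece} and Lemma~\ref{lem:G}, the share is at least $1-2.4u$ times
\[
\frac r3\sqrt{(q_2-r^2)(P-q_2)}\;\left(1-\frac{G_{rr}(q_2,P)}{\delta^*}\right).
\]
This product of two concave functions exceeds $0.000636$ at the left endpoint and $0.00067$ at the right one.

For a large end, the pyramid has height $z:=\sqrt{P-q_2}$.
By \eqref{eq:R}, its base has area $dR/2\ge r\sqrt{2-r^2}$.
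Let $\ell(q_2)$ be the affine function equal to $0.795$ at the left endpoint and to $0.742$ at the right one.
By convexity and Table~\ref{tab:free}, the two pieces on edges of type $1r$ have density at most $\ell$, and the piece on $e$ has density at most $\ell-0.021$.
The latter has volume at least $\frac r3z\cdot0.2059(1-3.3u)$.
The share is thus at least
\[
\frac{rz}3\left(\sqrt{2-r^2}\Big(1-\frac{\ell(q_2)}{\delta^*}\Big)+\frac{0.021\cdot0.2059}{\delta^*}(1-3.3u)\right).
\]
This is again a product of two concave functions.
It exceeds $0.000997-0.0008u$ at the left endpoint and $0.0011$ at the right one.
\end{proof}

\begin{lemma}
\label{lem:phi}
Let $\varphi$ be the angle of an end.
\begin{enumerate}
\item If the end is large, then $\varphi\le61$.
If moreover its member belongs to a $11$-sector, then $\varphi\ge54.92-47p-106u$.
\item If the end is small and its member belongs to a $1r$-sector, then $\varphi\ge20.5$.
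If moreover $p'\le0.17$, then $\varphi\ge48.13-60(p'+u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $r^2\le q_1\le0.1871$.
For a large end, $q_2\ge0.2139$, so \eqref{eq:piece} gives $\cos^2\varphi\ge0.237$ and $\varphi\le61$.
For any end, \eqref{eq:piece} gives $\varphi\ge\psi(q_2)$, where
\[
\psi(q):=\arcsin\sqrt{\frac{P-q}{P-r^2}},\qquad
\psi'(q)=-\frac{90/\pi}{\sqrt{(q-r^2)(P-q)}}.
\]
Let $q_2^0$ be the level of the tight triangle.
Then $\psi(q_2^0)$ is $54.930\ldots$ for a large end and $48.139\ldots$ for a small one.

In a $11$-sector, $p+2u\le0.63$.
Stretching only one edge of type $1r$ by $0.63$ gives a triangle of level less than $0.2667$.
Stretching only $e$ by $0.315$ gives a level less than $0.2732$.
Since the level is convex, $q_2\le q_2^0+0.084p+0.19u\le0.274$.
We have $|\psi'|\le556$ on $[q_2^0,0.274]$, and the first claim follows.

In the second case, Lemma~\ref{lem:height} gives $P-q_2\ge0.126^2$, whence $\varphi\ge20.5$.
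If $p'\le0.17$, then $p'+u\le0.232$.
Stretching one edge of the tight triangle by $0.232$ gives a level less than $0.2579$.
By convexity, $q_2\le q_2^0+0.126(p'+u)\le0.258$.
We have $|\psi'|\le476$ on $[q_2^0,0.258]$, and the second claim follows.
\end{proof}

\section{Proof of Proposition~\ref{prop:ring}}
\label{sec:rings}

\subsection{Widths}

Define the {\bf width} of an element as its angle plus $15625$ times its share.
The angles of any set of elements add up to at most $360$.
Hence {\em a set of elements whose widths add up to at least $360$ has a non-negative total share.}
Definition~\ref{def:share} and Lemmas~\ref{lem:domain}, \ref{lem:sector}, \ref{lem:end} and~\ref{lem:phi} give the lower bounds of Table~\ref{tab:width}.
All other elements have a positive width.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|l|}
\hline
element & width at least\\
\hline
$11$-sector & $76+254(p+p')+312u$\\
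$1r$-sector & $79.81+62p'$\\
$rr$-sector & $65$\\
\hline
end next to any sector & $9.84-25u$\\
large end next to a $11$-sector & $70.38-47p-122u$\\
small end next to a $1r$-sector & $30.3-25u$\\
the same, if $p'\le0.17$ & $57.97-60p'-85u$\\
\hline
\end{tabular}
\caption{Widths. An end is next to a sector if its member belongs to this sector.}
\label{tab:width}
\end{table}

The negative terms in $p$ or $p'$ of an end are absorbed by the sector next to it.
Whenever we add widths involving ends, there will be at least two $11$-sectors.
Their contribution $624u$ absorbs the negative terms in $u$.
We therefore add only the constant terms.

\subsection{Closed rings}

Assume first that the ring consists only of sectors, so that $F_e$ is a polygon.
Recall that at least one of them is a $11$-sector.

Suppose that there are at least five sectors.
If all the members are large, the total width is at least $5\cdot76>360$.
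Otherwise there are at least two $1r$-sectors, and it is at least $76+2\cdot79.81+2\cdot65>360$.

With three or four sectors, the cyclic word formed by the radii of the members is $(1111)$, $(111)$, $(11r)$, $(111r)$ or $(11rr)$.

For $(1111)$, Lemma~\ref{lem:sector} gives $11\sum(p+p')\ge4\cdot95.38-360$, so $\sum(p+p')>1.9$.
The total share exceeds $-4\Delta+0.017\cdot1.9>0$.

For the other words, put $\alpha:=0.00026$.
The upper bounds of Lemma~\ref{lem:sector} give
\[
\begin{array}{ll}
\sigma\ge-\Delta+\alpha(\theta-95.39)+0.017u & \text{for a $11$-sector},\\
\sigma\ge\alpha(\theta-79.82)-0.0042u & \text{for a $1r$-sector}.
\end{array}
\]
There are at most two $1r$-sectors, so the terms in $u$ have a non-negative sum.
An $rr$-sector has a positive share and an angle at most $99$.
Since the angles add up to $360$, the total share is at least
\[
\begin{array}{llll}
-3\Delta+73\alpha & \text{for }(111), & -2\Delta+9.58\alpha & \text{for }(111r),\\
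-\Delta+104\alpha & \text{for }(11r), & -\Delta+5.97\alpha & \text{for }(11rr).
\end{array}
\]
All four numbers are positive.

\subsection{Open rings}

Assume now that the ring has an end.
Call {\bf run} a maximal chain of sectors in which consecutive ones have a common member, together with the two ends which flank it.
We denote a run by the word, in square brackets, of the radii of its members.
Elements outside the runs have positive shares.

\begin{lemma}
\label{lem:run}
Every run other than $[111]$ has a non-negative total share.
\end{lemma}

\begin{proof}
This is clear if the run has no $11$-sector.
If it has exactly one, then by Lemma~\ref{lem:end} its total share is at least
\[
-\Delta+0.02u+2(0.00063-0.0016u)>0.
\]
Assume that it has at least two.
Since it is not $[111]$, it has at least three sectors.

With five sectors or more, its width is at least $2\cdot76+3\cdot65+2\cdot9.84>360$.

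With four sectors, suppose first that the first or the last one is a $11$-sector.
The width is then at least $2\cdot76+2\cdot65+70.38+9.84>360$.
Otherwise the run is $[r111r]$, whose width is at least $2\,(76+79.81+30.3)>360$.

With three sectors, the run is $[1111]$ or, up to reversal, $[111r]$.
The first has width at least $3\cdot76+2\cdot70.38>360$.
For the second, let $p'$ refer to its small member.
If $p'\le0.17$, the width is at least
\[
2\cdot76+79.81+70.38+57.97=360.16.
\]
If $p'>0.17$, the total share is at least
\[
-2\Delta+0.0055\cdot0.17+0.00099+0.00063>0.
\]
This covers all cases.
\end{proof}

It remains to consider a ring which contains a run $[111]$.
If it contains another run, its total width is at least
\[
2\,(76+70.38)+65+2\cdot9.84>360,
\]
and we are done.

Assume that $[111]$ is the only run, and let $x_1$ and $x_2$ be the values of $x$ for its two sectors.
By Lemma~\ref{lem:end}, its total share is at least
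\[
-2\Delta+0.013(x_1+x_2)+2\cdot0.00099=-0.0005+0.013(x_1+x_2).
\]
We can thus assume $x_1+x_2<0.04$, and it suffices to find a share of $0.0005$ in the rest of the ring.
By Lemmas~\ref{lem:sector} and~\ref{lem:phi}, the angle of the run is at most $193+2\cdot61$.
The rest consists of ends and wedges, and has angle at least $45$.

If one of these ends has a triangle of level at most $q^*$, then its share is at least $0.00063-0.0016\cdot0.062>0.0005$ by Lemma~\ref{lem:end}.

Otherwise, all these pieces and wedges have density at most $g(r^2,q^*)<0.662$.
Their bases cover, in $F_e$, circular sectors of total angle at least $45$ and of squared radius $q^*-q(e)>0.106$.
Their total volume is thus at least $\frac{2r}3\cdot\frac\pi8\cdot0.106>0.011$.
Their total share exceeds $0.011\,(1-0.662/\delta^*)>0.0005$.

This proves Proposition~\ref{prop:ring}, and with it Theorem~\ref{th:main}.\hfill$\square$

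\appendix

\section{Proof of Lemma~\ref{lem:VW}}
\label{sec:app}

For each type, Lemma~\ref{lem:domain} confines the six stretches to a polytope.
The origin is a corner, and it corresponds to the tight tetrahedron.
The other corners are listed, up to symmetry, in Table~\ref{tab:corners}.
Each of them is realized by a tetrahedron.

We use the following notation.
For type $11rr$, the large vertices are $A,B$, the small ones are $C,D$, and $s_{AB},s_{AC},\ldots$ are the stretches.
For type $1rrr$, the large vertex is $A$ and the small ones are numbered $1,2,3$.
The edge from $A$ to vertex $i$ has stretch $x_i$, and the opposite edge has stretch $u_i$.
For type $rrrr$, set $v:=0$.

\paragraph{The volume.}
The Gram matrix of the three edges at a vertex is an affine function of the stretches, and its determinant is $36V^2$.
By Minkowski's determinant inequality, $\det^{1/3}$ is concave on positive semidefinite $3\times3$ matrices.
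So $V^{2/3}$ is concave on the polytope.
Table~\ref{tab:corners} shows that $(V/V_0)^{2/3}\ge1+\frac23v$ at every corner, hence everywhere.
Thus $V/V_0\ge(1+\frac23v)^{3/2}\ge1+v$.

\paragraph{The denominators.}
In \eqref{eq:lagrange}, let $s_a$ be the stretch of the edge of length $a$.
Let $a_0$ and $a_1$ be the least and greatest values of $a$ on the polytope.
Then
\[
\frac{s_a}{a_0+a_1}\le a-a_0\le\frac{s_a}{2a_0}.
\]
Expanding $N$ and dropping the non-negative products of increments gives
\[
N-N_0\ge\sum_{\rm cyclic}\left[\left(\frac{b_0+c_0}2+\frac{(b_0+c_0)^2-a_0'^2}{2(a_0+a_1)}\right)s_a-\frac{a_0}2s_{a'}-\frac{s_as_{a'}}{4a_0}\right].
\]
For non-negative $s,s'$ and positive $k,k'$, a constraint $ks+k's'\le K$ implies $ss'\le K(ks+k's')/(4kk')$.
We apply this to the last term, with the constraints of Lemma~\ref{lem:domain}.
For type $11rr$ we obtain
\begin{align*}
N_A-N_{A,0}&\ge2.256s_{AB}-1.04s_{CD}+3.269(s_{AC}+s_{AD})-0.735(s_{BC}+s_{BD}),\\
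N_C-N_{C,0}&\ge2.412s_{CD}-0.438s_{AB}+1.592(s_{AC}+s_{BC})-0.735(s_{AD}+s_{BD}),
\end{align*}
and symmetric bounds for $B$ and $D$.
For type $1rrr$ we obtain
\begin{align*}
N_A-N_{A,0}&\ge2.577X_{1r}-0.761X_{rr},\\
N_i-N_{i,0}&\ge1.139x_i-0.761u_i+\sum_{j\ne i}(1.817u_j-0.454x_j).
\end{align*}
The resulting affine lower bounds $\widetilde N$ are positive at the corners, hence on the polytope.
Substituting them for the $N_i$ in $W$ gives a concave function $\widetilde W\le W$, equal to $W_0$ at the origin.
Table~\ref{tab:corners} shows that $\widetilde W-W_0\ge w$ at every corner, hence everywhere.\hfill$\square$

\begin{table}[htbp]
\centering
\footnotesize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|l|cc|cccc|cc|}
\hline
type & non-zero stretches & $V/V_0$ & $(1+\frac23v)^{3/2}$ & \multicolumn{4}{c|}{$\widetilde N$} & $\widetilde W-W_0$ & $w$\\
\hline
$11rr$ & $s_{AB}=1.26$ & $0.9027$ & $0.9010$ & $15.813$ & $15.813$ & $2.0755$ & $2.0755$ & $0.0819$ & $0.0807$\\
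& $s_{AC}=0.63$ & $1.050$ & $1$ & $15.030$ & $12.507$ & $3.6303$ & $2.1643$ & $0.0439$ & $0.0435$\\
& $s_{CD}=0.315$ & $1.148$ & $1$ & $12.642$ & $12.642$ & $3.3871$ & $3.3871$ & $0.0256$ & $0.0252$\\
\hline
$1rrr$ & $x_1=0.79$ & $0.9886$ & $0.9882$ & $11.893$ & $2.9241$ & $1.6657$ & $1.6657$ & $0.0669$ & $0.0664$\\
& $u_1=18/35$ & $1.120$ & $1.116$ & $9.466$ & $1.6330$ & $2.9588$ & $2.9588$ & $0.0384$ & $0.0381$\\
& $x_1=0.79$, $x_2=0.41$ & $1.047$ & $0.983$ & $12.950$ & $2.7380$ & $2.1327$ & $1.4795$ & $0.110$ & $0.101$\\
& $x_1=0.79$, $u_1=123/700$ & $1.028$ & $1.027$ & $11.759$ & $2.7904$ & $1.9849$ & $1.9849$ & $0.116$ & $0.080$\\
& $x_1=0.79$, $u_2=123/700$ & $1.072$ & $1.027$ & $11.759$ & $3.2434$ & $1.5320$ & $1.9849$ & $0.085$ & $0.080$\\
\hline
$rrrr$ & one equal to $0.683$ & $1.001$ & $1$ & & & & & & \\
\hline
\end{tabular}
\caption{The corners. The columns $V/V_0$, $\widetilde N$ and $\widetilde W-W_0$ give lower bounds, and the two others give upper bounds. The vertices are in the order $A,B,C,D$ or $A,1,2,3$.}
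\label{tab:corners}
\end{table}

\begin{thebibliography}{Mud88}

\bibitem[Aur87]{Aur87}
F.~Aurenhammer.
Power diagrams: properties, algorithms and applications.
{\em SIAM J. Comput.}, 16:78--96, 1987.

\bibitem[BL15]{BL15}
K.~Bezdek and Z.~L\'angi.
Density bounds for outer parallel domains of unit ball packings.
{\em Proc. Steklov Inst. Math.}, 288, 2015. arXiv:1409.4508.

\bibitem[CE03]{CE03}
H.~Cohn and N.~Elkies.
New upper bounds on sphere packings I.
{\em Ann. of Math.}, 157:689--714, 2003.

\bibitem[Ede95]{Ede95}
H.~Edelsbrunner.
The union of balls and its dual shape.
{\em Discrete Comput. Geom.}, 13:415--440, 1995.

\bibitem[Flo60]{Flo60}
A.~Florian.
Ausf\"ullung der Ebene durch Kreise.
{\em Rend. Circ. Mat. Palermo}, 9:300--312, 1960.

\bibitem[FP25]{FP25}
T.~Fernique and D.~Pchelina.
On dense tetrahedra in binary sphere packings.
arXiv:2505.14110, 2025.

\bibitem[Hal05]{Hal05}
T.~C. Hales.
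A proof of the Kepler conjecture.
{\em Ann. of Math.}, 162:1065--1185, 2005.

\bibitem[Hal12]{Hal12}
T.~C. Hales.
{\em Dense Sphere Packings: A Blueprint for Formal Proofs}.
Cambridge University Press, 2012.

\bibitem[HST12]{HST12}
A.~B. Hopkins, F.~H. Stillinger, and S.~Torquato.
Densest binary sphere packings.
{\em Phys. Rev. E}, 85:021130, 2012.

\bibitem[LOV14]{LOV14}
D.~de Laat, F.~M. de Oliveira Filho, and F.~Vallentin.
Upper bounds for packings of spheres of several radii.
{\em Forum Math. Sigma}, 2:e23, 2014.

\bibitem[Mar11]{Mar11}
C.~Marchal.
Study of the Kepler's conjecture: the problem of the closest packing.
{\em Math. Z.}, 267:737--765, 2011.

\bibitem[Mud88]{Mud88}
D.~J. Muder.
Putting the best face on a Voronoi polyhedron.
{\em Proc. London Math. Soc.}, 56:329--348, 1988.

\bibitem[Rog58]{Rog58}
C.~A. Rogers.
The packing of equal spheres.
{\em Proc. London Math. Soc.}, 8:609--620, 1958.

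\end{thebibliography}

\end{document}
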